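\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Discrepancy and a.e. convergence]
{Discrepancy and the a.e. convergence of integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families of sets, nested or not, for which every bounded operator from $L_p$ to $L_s$, for all $p<s$, has a bounded maximal truncation. They are exactly the families whose combinatorial discrepancy on $n$ points is $n^{o(1)}$. The same condition is necessary and sufficient for Kiselev's interpolation theorem in Lorentz spaces. For half-spaces we find the exact range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks over which families of sets an arbitrary operator can be truncated without losing its norm bounds. Kiselev \cite{Kis}, and then Christ and Kiselev \cite{CK}, showed that nested families have this property when the operator raises the exponent of integrability. We replace nestedness by a combinatorial condition that is both necessary and sufficient.

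All measures are $\sigma$-finite. Fix a measure space $(X,\mu)$ and a countable family $\F$ of measurable subsets of $X$. A \emph{cell} is an atom of the algebra generated by finitely many members of $\F$. There are countably many cells, so after deleting a null set from $X$ we may and do assume that every nonempty cell has positive measure.

Let $T$ be a sublinear operator taking functions on $X$ to functions on a measure space $(Y,\nu)$. The model case is an integral operator
\begin{equation}\label{int}
(Tf)(k)=\int_X A(k,x)f(x)\,d\mu(x).
\end{equation}
Writing $\chi(\Omega)$ for the characteristic function of $\Omega$, put
\[
(M_Tf)(k)=\sup_{\Omega\in\F}|T(f\chi(\Omega))(k)|.
\]
Call $\F$ \emph{$(p,s)$-admissible} if there is a constant $K$ such that
\begin{equation}\label{adm}
\|M_Tf\|_s\le K\|T\|\,\|f\|_p
\end{equation}
for every $(Y,\nu)$ and every bounded sublinear $T:L_p(\mu)\to L_s(\nu)$. The \emph{discrepancy function} of $\F$ is
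\[
h(n)=\max_{Z\subset X,\ |Z|\le n}\ \ \min_{\xi:Z\to\{-1,1\}}\ \ \max_{\Omega\in\F}\ \Big|\sum_{x\in Z\cap\Omega}\xi(x)\Big|.
\]
For a nested family, alternating signs give $h(n)\le1$. We write $\|\cdot\|_{pq}$ for the Lorentz quasinorm, reading $L_{\infty1}$ as $L_\infty$, and $p'$ for the conjugate exponent.

Here is our main result.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C_\eps$ such that $h(n)\le C_\eps n^\eps$ for all $n$.
\item[(ii)] $\F$ is $(p,s)$-admissible for all $1\le p<s\le\infty$.
\item[(iii)] The following holds for every measure on $X$ equivalent to $\mu$. Let a linear operator $T$ satisfy
\[
\|Tf\|_{s_i\infty}\le C_i\|f\|_{p_i1},\qquad i=1,2,
\]
on integrable simple functions, where $1\le p_i,s_i\le\infty$, $p_1\ne p_2$ and $s_1\ne s_2$. For $0<r<1$ let $p_r^{-1}=(1-r)p_1^{-1}+rp_2^{-1}$, and define $s_r$ likewise. If $p_r<s_r$, then
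\begin{equation}\label{lor}
\|M_Tf\|_{s_rq}\le C\|f\|_{p_rq},\qquad 1\le q\le\infty.
\end{equation}
\item[(iv)] For every $2<s<\infty$, every bounded linear $T:L_2(\mu)\to L_s(0,1)$ and every $f\in L_2(\mu)$, the function $M_Tf$ is finite a.e.
\end{itemize}
In {\rm(ii)}, the constant $K$ depends only on $p$, $s$ and the numbers $C_\eps$.
\end{theorem}

\begin{remark}
For a nested family, (iii) is the theorem of \cite{Kis}. The restriction $p_r<s_r$ is not written in the 1996 preprint, but it cannot be dropped. On $\mathbb Z$, the kernel $(k-x+\frac12)^{-1}$ defines an operator bounded on $\ell_p$ for all $1<p<\infty$. With the sets $\{x\le t\}$ and $f=\chi([1,n])$, we have $M_Tf(k)\ge\log k$ for $1\le k\le n$, so \eqref{lor} fails for $p_r=s_r$.
\end{remark}

When (i) fails, a smaller range of exponents may survive. Let $\pi(n)$ be the largest number of distinct sets $Z\cap\Omega$, $\Omega\in\F$, over all $Z$ with $|Z|\le n$. Let $\pi^*(n)$ be the largest number of nonempty cells determined by $n$ members of $\F$. The family is a \emph{Vapnik--Chervonenkis (VC) class} if $\pi(n)<2^n$ for some $n$.

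\begin{theorem}\label{vc}
Let $1<p,s<\infty$ and $d\ge1$.
\begin{itemize}
\item[(a)] $\F$ is $(p,s)$-admissible if $\pi(n)=O(n^d)$ and $s>dp$, and also if $\pi^*(n)=O(n^d)$ and $p'>ds'$.
\item[(b)] $\F$ is admissible for at least one pair $1<p,s<\infty$ if and only if it is a VC class.
\item[(c)] Let $\F$ consist of the open half-spaces with rational coefficients in $\R^d$, with Lebesgue measure. Then $\F$ is $(p,s)$-admissible if and only if $s>dp$ or $p'>ds'$.
\end{itemize}
\end{theorem}

By (c), neither inequality in (a) can be relaxed for integer $d$, even to allow equality. Part (c) is proved in the Appendix.

The nested case goes back to Paley \cite{Pal} and Zygmund \cite{Zyg}. For matrices it is Bennett's theorem on the triangular projection \cite{Be1}, and for general operators it is due to \cite{Kis,CK}. It has since been strengthened to variation norms \cite{OSTTW} and extended to function lattices by Masty\l o and Sinnamon \cite{MS}. The closest earlier result known to us on families that are not nested is that of Bulj and Kova\v c \cite{BK}. They prove (ii) for the intersections $\Omega^{(1)}\cap\dots\cap\Omega^{(m)}$, where $m$ is fixed and each $\Omega^{(i)}$ runs over a nested family. Examples at the end of Section~2 show that (i) covers strictly more. We do not recover the explicit constants of \cite{CK,BK}, and we do not treat variation norms.

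Inequality \eqref{adm} is a statement about Schur multipliers, in the sense of \cite{Be2}, with entries $0$ and $1$. For $p=s=2$ such multipliers were recently described by Beke, Goh, Hatami, Jaffe and Naylor; see the account in \cite{Lev}. Theorem~\ref{vc}(b) has a counterpart for sums of independent symmetric random vectors, due to Bednorz and Lata\l a \cite{BeL}.

The main point is the implication (i)$\Rightarrow$(ii). Dudley's chaining argument \cite{Dud}, as used in discrepancy theory \cite[Ch.~5]{Mat}, reduces it to sparse matrices of zeros and ones. A theorem of Matou\v sek, Nikolov and Talwar \cite{MNT} bounds these matrices with a small loss, which has to be turned into a gain. To do this we remove the large eigenvalues from a factorization of the matrix, by a duality estimate akin to Chang's bound for the large spectrum \cite{Cha}. Then we square the remainder entrywise. The original matrix equals its own entrywise square, so the step can be repeated, and after a bounded number of steps the remainder is negligible.

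\section{Proof of the main result}

An \emph{incidence matrix} of $\F$ is a finite matrix $W(k,j)=\chi(\Omega_k)(x_j)$ with $\Omega_k\in\F$ and $x_j\in X$, repetitions being allowed. All matrices are real, $G_k$ is the $k$th row of $G$, and $\circ$ is the entrywise product. Let $\gamma_2(G)$ be the minimum of $\max_k|u(k)|\cdot\max_j|v(j)|$ over all representations $G(k,j)=\langle u(k),v(j)\rangle$ in a Euclidean space. This is a norm. It is unchanged by transposition and by repeating rows or columns, and
\[
\max_{k,j}|G(k,j)|\le\gamma_2(G),\qquad \gamma_2(F\circ G)\le\gamma_2(F)\gamma_2(G).
\]

We quote three facts. First, if $W$ has $m$ rows, then \cite{MNT}
\begin{equation}\label{mnt}
\frac{\gamma_2(W)}{C\log 2m}\le\operatorname{herdisc}W\le C\sqrt{\log 2m}\;\gamma_2(W).
\end{equation}
Here $C$ is absolute, and $\operatorname{herdisc}W$ is the maximum of $\min_{\xi_j=\pm1}\|W'\xi\|_\infty$ over the matrices $W'$ formed by a subset of the columns of $W$. Second, by a theorem going back to Grothendieck (see \cite[Theorem~9]{LSS}),
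\begin{equation}\label{gro}
\gamma_2(W)=\max\{\|W\circ B\|_{\ell_2\to\ell_2}:\ \|B\|_{\ell_2\to\ell_2}\le1\}.
\end{equation}
Third, if $\pi(n_0)<2^{n_0}$, then the Sauer--Shelah lemma and its dual form \cite[Ch.~5]{Mat} give $C_0$ and $d$, depending only on $n_0$, such that
\begin{equation}\label{sauer}
\pi(n)\le C_0n^d,\qquad \pi^*(n)\le C_0n^d,\qquad n\ge1.
\end{equation}

By monotone convergence it suffices to prove \eqref{adm} for finite subfamilies, with a uniform constant. If $s=\infty$, it holds with $K=1$. The same is true if $p=1$, because $M_Tf\le\sum_j|T(f\chi(X_j))|$, where the $X_j$ are the cells of the subfamily. From now on $1<p,s<\infty$.

\medskip
\noindent\emph{Reduction to matrices.} Let the rows and the columns of a matrix $G$ carry probability measures $P$ and $Q$ of full support. For a linear map $S:L_p(Q)\to L_s(P)$, write $Sv(k)=\sum_jS(k,j)v(j)Q(j)$, and define
\begin{gather*}
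[G,S]=\sum_kP(k)\,(SG_k)(k)=\sum_{k,j}G(k,j)S(k,j)P(k)Q(j),\\
\|G\|_*=\sup_{\|S\|\le1}|[G,S]|.
\end{gather*}
We write $\|G\|_1$ for the norm in $L_1(P\times Q)$. Norms of rows are taken with respect to $Q$.

\begin{lemma}\label{red}
If $\|W\|_*\le K$ for all incidence matrices $W$ of $\F$ and all $P,Q$, then \eqref{adm} holds.
\end{lemma}

\begin{proof}
Consider a finite subfamily $\{\Omega_k\}$ with cells $X_j$, and let $\|T\|=\|f\|_p=1$. Partition $Y$ into sets $Y_k$ so that $M_Tf=|T(f\chi(\Omega_k))|$ on $Y_k$. Choose $g\ge0$ with $\|g\|_{s'}=1$ and $\int gM_Tf\,d\nu=\|M_Tf\|_s$. Put
\[
P(k)=\int_{Y_k}g^{s'}d\nu,\qquad Q(j)=\int_{X_j}|f|^pd\mu,
\]
and discard the indices of weight zero. Let $W(k,j)=1$ if $X_j\subset\Omega_k$, and $W(k,j)=0$ otherwise. For a real vector $v$ put $\tilde v=\sum_jv(j)\chi(X_j)$. Then
\[
N_k(v)=\int_{Y_k}g\,|T(f\tilde v)|\,d\nu
\]
is a seminorm. By the Hahn--Banach theorem there is a linear form $\lambda_k$ with $|\lambda_k|\le N_k$ and $\lambda_k(W_k)=N_k(W_k)$. Set $Sv(k)=\lambda_k(v)/P(k)$. H\"older's inequality gives $P(k)|Sv(k)|^s\le\int_{Y_k}|T(f\tilde v)|^sd\nu$. Since $\|f\tilde v\|_p=\|v\|_{L_p(Q)}$, we get $\|S\|\le1$. Finally,
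\[
\|M_Tf\|_s=\sum_kN_k(W_k)=[W,S]\le K.\qedhere
\]
\end{proof}

\begin{lemma}\label{prop}
The norm $\|\cdot\|_*$ has the following properties.
\begin{itemize}
\item[(a)] It does not decrease when $s$ is decreased. It is unchanged when $G$ is transposed, $P$ and $Q$ are exchanged, and $(p,s)$ is replaced by $(s',p')$.
\item[(b)] It does not decrease when equal rows are merged and their weights added.
\item[(c)] $\|G\|_*\le\sum_kP(k)^{1/s'}\|G_k\|_p$. If $G$ has at most $m$ distinct rows, then $\|G\|_*\le m^{1/s}\max_k\|G_k\|_p$.
\item[(d)] Let $p\le s$. For functions $v$ with values in a Euclidean space, on which $S$ acts coordinatewise, $\|Sv\|_s\le\|S\|\,\|v\|_p$. Moreover,
\begin{equation}\label{mod}
\|F\circ G\|_*\le\gamma_2(F)\|G\|_*.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use that $P$ is a probability measure, and pass to the adjoint of $S$. For (b), compose $S$ with averaging over the classes of equal rows. This preserves $[G,S]$ and does not increase $\|S\|$. The first bound in (c) follows from $P(k)^{1/s}|SG_k(k)|\le\|SG_k\|_s$. The second follows from the first, (b) and H\"older's inequality.

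The first assertion of (d) is the Marcinkiewicz--Zygmund inequality. If $\zeta$ is a standard Gaussian vector and $c_s$ is the $L_s$ norm of one of its coordinates, then Minkowski's inequality gives
\[
c_s\|Sv\|_s=\big(\mathbb E\|S\langle v,\zeta\rangle\|_s^s\big)^{1/s}
\le\|S\|\big(\mathbb E\|\langle v,\zeta\rangle\|_p^s\big)^{1/s}\le c_s\|S\|\,\|v\|_p.
\]
Now let $F(k,j)=\langle u(k),v(j)\rangle$. The operator $F\circ S$ sends $\phi$ to $\langle u,S(\phi v)\rangle$, so its norm is at most $\gamma_2(F)\|S\|$. As $[F\circ G,S]=[G,F\circ S]$, we obtain \eqref{mod}.
\end{proof}

The next lemma is standard \cite{Dud}, \cite[Ch.~5]{Mat}. It takes the place of the dyadic decomposition in \cite{Kis}.

\begin{lemma}\label{chain}
Let $W$ be a matrix of zeros and ones whose rows have at most $C_0n^d$ distinct restrictions to any $n$ columns, and let $b>d$. There are matrices $W^0,\dots,W^L=W$ of the same size, all of whose rows are rows of $W$, such that $W^0$ has only one distinct row and, for $1\le l\le L$,
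\begin{itemize}
\item[(a)] the pair $(W^l_k,W^{l-1}_k)$ takes at most $C2^{lb}$ values as $k$ varies, where $C=C(C_0,d,b)$;
\item[(b)] $\|W^l_k-W^{l-1}_k\|_1\le2^{1-l}$ for every $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_l$ be a maximal set of rows with mutual $L_1(Q)$ distances greater than $2^{-l}$. Then $R_0$ is a single row, and $R_L$ contains all distinct rows if $L$ is large. Start from $W^L=W$. Obtain $W^{l-1}$ from $W^l$ by replacing each row by a nearest element of $R_{l-1}$, treating equal rows alike. Maximality gives (b), and the pair in (a) takes at most $m=|R_l|$ values.

Suppose $m\ge2$, and draw $n=\lceil2^{l+1}\log m\rceil$ columns independently according to $Q$. Two given members of $R_l$ agree on all of them with probability at most $\exp(-2^{-l}n)\le m^{-2}$. So some choice of columns separates all pairs. Hence $m\le C_0(2^{l+1}\log m+1)^d$, which implies (a).
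\end{proof}

\begin{proof}[Proof of Theorem \ref{vc}\,{\rm(a)}]
Suppose $\pi(n)=O(n^d)$, and choose $d<b<s/p$. By Lemmas \ref{chain} and \ref{prop}(c), every incidence matrix satisfies
\[
\|W\|_*\le\|W^0\|_*+\sum_{l}\|W^l-W^{l-1}\|_*\le1+\sum_{l\ge1}(C2^{lb})^{1/s}2^{(1-l)/p}.
\]
The series converges, and Lemma~\ref{red} applies. For the assertion about $\pi^*$, apply the same estimate to the transpose of $W$ and use Lemma~\ref{prop}(a).
\end{proof}

\noindent\emph{Sparse matrices.} To reach all $p<s$ we need a bound that does not pay for each row separately. In the next two lemmas,
\[
1<p<s\le2,\qquad c=\frac18\Big(\frac sp-1\Big),\qquad 0<\delta\le1.
\]

\begin{lemma}\label{key}
If $\gamma_2(G)\le1$ and $\|G\|_1\le\delta$, then there is a matrix $G'$ with
\[
\gamma_2(G')\le1,\qquad\|G'\|_1\le\delta^{1+2c},\qquad\|G\circ G-G'\|_*\le4\delta^c.
\]
\end{lemma}

\begin{proof}
Write $G(k,j)=\langle u(k),v(j)\rangle$ with $|u|,|v|\le1$. Let $I$ be the set of those $k$ for which $\|G_k\|_1\le\delta^{1/2}$. Its complement has measure at most $\delta^{1/2}$. Since the entries of $G$ are bounded by $1$,
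\begin{equation}\label{rows}
\int_I\|G_z\|_p^s\,dP(z)\le\int_I\|G_z\|_1^{s/p}\,dP(z)\le\delta^{(s/p-1)/2}\,\delta=\delta^{1+4c}.
\end{equation}
Define a positive semidefinite operator $\Sigma$ on the Euclidean space by
\[
\langle\Sigma a,a\rangle=\int_I\langle u(z),a\rangle^2\,dP(z).
\]
Let $\Pi$ be its spectral projection for the eigenvalues greater than $\sigma=\delta^{1+2c}$. Put
\[
H(k,j)=\chi(I)(k)\,\langle u(k),(1-\Pi)v(j)\rangle,\qquad G'=H\circ H.
\]
Then $\gamma_2(H)\le1$, and so $\gamma_2(G')\le1$. For every $j$,
\[
\int H(k,j)^2\,dP(k)=\langle\Sigma(1-\Pi)v(j),(1-\Pi)v(j)\rangle\le\sigma,
\]
so $\|G'\|_1\le\sigma$.

We claim that $\|G-H\|_*\le2\delta^c$. Let $\|S\|\le1$ and $w=Sv$. Then $\|w\|_s\le1$ by Lemma~\ref{prop}(d), and
\begin{equation}\label{split}
[G-H,S]=\int_{I^{\rm c}}\langle u,w\rangle\,dP+\int_I\langle u,\Pi w\rangle\,dP.
\end{equation}
By H\"older's inequality the first term is at most $\delta^{1/(2s')}$ in absolute value. This is at most $\delta^c$, since $1/(2s')\ge(s-1)/4\ge c$.

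For the second term, note that $\langle u(z),w(k)\rangle=(SG_z)(k)$, and that this number is bounded by $|w(k)|$. Therefore
\[
\sigma|\Pi w(k)|^2\le\langle\Sigma w(k),w(k)\rangle\le|w(k)|^{2-s}\,\Phi(k),
\]
where $\Phi(k)=\int_I|(SG_z)(k)|^s\,dP(z)$. By \eqref{rows},
\[
\int\Phi\,dP=\int_I\|SG_z\|_s^s\,dP(z)\le\delta^{1+4c}.
\]
Also $\int|w|^{2-s}dP\le1$, because $0\le2-s\le s$. The Cauchy--Schwarz inequality now gives
\[
\int|\Pi w|\,dP\le\sigma^{-1/2}\Big(\int|w|^{2-s}dP\Big)^{1/2}\Big(\int\Phi\,dP\Big)^{1/2}\le\delta^c.
\]
This bounds the second term of \eqref{split} and proves the claim. It remains to apply \eqref{mod} to $G\circ G-G'=(G+H)\circ(G-H)$.
\end{proof}

\begin{lemma}\label{sparse}
For every $b>0$ there is $N=N(p,s,b)$ with the following property. Let $D$ be a matrix of zeros and ones with at most $C\delta^{-b}$ distinct rows. If $\|D\|_1\le\delta$ and $\gamma_2(D)\le\Gamma$, where $\Gamma\ge1$, then
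\[
\|D\|_*\le(4N+C)\,\Gamma^N\delta^c.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{prop}(b) we may assume that $D$ has at most $C\delta^{-b}$ rows in all. Choose a positive integer $m$ with $(1+2c)^m\ge s'(b+c)$, and put $N=2^m$. Starting from $G^{(0)}=D/\Gamma$, apply Lemma~\ref{key} repeatedly. We obtain matrices $G^{(i)}$ with
\[
\gamma_2(G^{(i)})\le1,\quad\|G^{(i)}\|_1\le\delta^{(1+2c)^i},\quad\|G^{(i)}\circ G^{(i)}-G^{(i+1)}\|_*\le4\delta^c.
\]
Let $D^{(i)}=\Gamma^{-2^i}D$. Then $\gamma_2(D^{(i)})\le1$, and $D^{(i+1)}=D^{(i)}\circ D^{(i)}$ because $D\circ D=D$. Hence
\[
D^{(i+1)}-G^{(i+1)}=(D^{(i)}+G^{(i)})\circ(D^{(i)}-G^{(i)})+(G^{(i)}\circ G^{(i)}-G^{(i+1)}).
\]
By \eqref{mod}, the numbers $e_i=\|D^{(i)}-G^{(i)}\|_*$ satisfy $e_{i+1}\le2e_i+4\delta^c$. Since $e_0=0$, we get $e_m\le4N\delta^c$.

The matrix $G=G^{(m)}$ is small enough to be estimated row by row. Its entries are bounded by $1$ and $p\le s'$, so $\|G_k\|_p\le\|G_k\|_1^{1/s'}$. By Lemma~\ref{prop}(c),
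\[
\|G\|_*\le\sum_k\big(P(k)\|G_k\|_1\big)^{1/s'}\le C\delta^{-b}\|G\|_1^{1/s'}\le C\delta^c.
\]
Thus $\Gamma^{-N}\|D\|_*\le e_m+\|G\|_*\le(4N+C)\delta^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{vc}\,{\rm(b)}]
(i)$\Rightarrow$(ii). If $\pi(n)=2^n$, then $h(n)\ge n/2$. So (i) implies that $\F$ is a VC class, and \eqref{sauer} holds. An incidence matrix with at most $n$ distinct rows therefore has at most $C_0n^d$ distinct columns, and vice versa. Deleting repetitions and using \eqref{mnt} and (i), we find for every $\eps>0$ that
\begin{equation}\label{sub}
\gamma_2(V)\le C'_\eps n^\eps
\end{equation}
whenever $V$ has at most $n$ distinct rows and is an incidence matrix or the transpose of one.

We show that $\|W\|_*$ is bounded, uniformly in $P$ and $Q$, over all incidence matrices $W$ and their transposes. By Lemma~\ref{prop}(a) we may assume $1<p<s\le2$. Indeed, if $p<2$ we replace $s$ by $\min(s,2)$, and if $p\ge2$ we transpose. Apply Lemma~\ref{chain} with $b=d+1$, and let $N$ be given by Lemma~\ref{sparse}. Write $W^l-W^{l-1}=D^l_+-D^l_-$, where
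\[
D^l_+=W^l-W^l\circ W^{l-1},\qquad D^l_-=W^{l-1}-W^l\circ W^{l-1}.
\]
These are matrices of zeros and ones with at most $C2^{lb}$ distinct rows, and $\|D^l_\pm\|_1\le2^{1-l}$. Since $N$ does not depend on $\eps$, we can apply \eqref{sub} to $W^l$ and $W^{l-1}$ with $\eps$ so small that
\[
\gamma_2(D^l_\pm)\le C2^{lc/(2N)}.
\]
Lemma~\ref{sparse}, with $\delta=2^{1-l}$, yields $\|D^l_\pm\|_*\le C2^{-lc/2}$. Hence
\[
\|W\|_*\le1+2C\sum_{l\ge1}2^{-lc/2}.
\]
All constants depend only on $p$, $s$ and the numbers $C_\eps$. Lemma~\ref{red} gives (ii).

(ii)$\Rightarrow$(iii). Statement (ii) is unaffected by passing to an equivalent measure, since multiplication by a positive function identifies the two $L_p$ spaces and commutes with truncation. Choose $0<\alpha<r<\beta<1$ with $p_\alpha<s_\alpha$ and $p_\beta<s_\beta$. By the Marcinkiewicz theorem for Lorentz spaces \cite[Ch.~V]{SW}, $T$ extends to a bounded operator from $L_{p_t}$ to $L_{s_tp_t}\subset L_{s_t}$ for $t=\alpha,\beta$. By (ii), the sublinear operator $M_T$ is bounded from $L_{p_t}$ to $L_{s_t}$ for these two values of $t$. A second application of the Marcinkiewicz theorem gives \eqref{lor}.

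(iii)$\Rightarrow$(iv). Choose a strictly positive $w\in L_2(\mu)$ with $w\ge|f|$. Put $d\tilde\mu=w^2d\mu$ and $\tilde Tu=T(wu)$. Then $\tilde T$ is bounded from $L_2(\tilde\mu)$ to $L_s(0,1)$. Both measures are finite, so it is also bounded from $L_{p_2}(\tilde\mu)$ to $L_{s_2}(0,1)$ for $2<p_2<s_2<s$. As $f/w$ is bounded, (iii) shows that $M_Tf=M_{\tilde T}(f/w)$ is finite a.e.

(iv)$\Rightarrow$(i). Fix $2<s<\infty$. We first make (iv) uniform by a category argument. In the Banach space of pairs $(T,f)$ as in (iv), let $E_n$ be the set where $|\{M_Tf>n\}|\le1/8$. For a finite subfamily, $M_Tf\in L_s$ depends continuously on $(T,f)$, so the measure of $\{M_Tf>n\}$ is lower semicontinuous. Taking the supremum over finite subfamilies, we see that $E_n$ is closed.

By (iv) and Baire's theorem, some $E_n$ contains a neighbourhood of a point $(T_0,f_0)$. By bilinearity,
\[
M_Tf\le M_{T_0+T}(f_0+f)+M_{T_0+T}f_0+M_{T_0}(f_0+f)+M_{T_0}f_0.
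\]
After scaling, we obtain $K$ such that
\begin{equation}\label{half}
|\{M_Tf>K\|T\|\,\|f\|_2\}|\le1/2\qquad\text{for all }T,f.
\end{equation}
Now let $T:L_2(\mu)\to\ell_s^m$ be bounded and linear. Put $a_k=M_Tf(k)$, and suppose $a=\|M_Tf\|_s>0$. Partition $(0,1)$ into intervals of lengths $(a_k/a)^s$, and let $T'g$ equal $(a/a_k)\,Tg(k)$ on the $k$th interval, omitting those $k$ with $a_k=0$. Then $\|T'\|\le\|T\|$ and $M_{T'}f\equiv a$. By \eqref{half}, $a\le K\|T\|\,\|f\|_2$. So \eqref{adm} holds, with $p=2$, for linear operators into the spaces $\ell_s^m$.

For the next two steps let $1<p,s<\infty$ be arbitrary, and assume only that \eqref{adm} holds for linear operators into the spaces $\ell_s^m$. Let $W$ be an incidence matrix with distinct columns, and let $B$ be a matrix of the same size. The points $x_j$ lie in distinct cells of the sets $\Omega_k$. Choose a subset $Z_j$ of finite positive measure in each of these cells, and define $T$ by \eqref{int} with
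\[
A(k,\cdot)=\sum_jB(k,j)\mu(Z_j)^{-1/p'}\chi(Z_j).
\]
Then $\|T\|\le\|B\|_{\ell_p\to\ell_s}$. For $f=\sum_jv(j)\mu(Z_j)^{-1/p}\chi(Z_j)$ we have $\|f\|_p=\|v\|_{\ell_p}$ and $T(f\chi(\Omega_k))(k)=((W\circ B)v)(k)$. Hence
\begin{equation}\label{schur}
\|W\circ B\|_{\ell_p\to\ell_s}\le K\|B\|_{\ell_p\to\ell_s}.
\end{equation}

Next, \eqref{schur} forces $\F$ to be a VC class. Suppose that $\pi(n)=2^n$, with $n$ a power of $2$. Let $B$ be the $n\times n$ Walsh--Hadamard matrix with entries $\pm1$, and let $W$ mark its positive entries. Then $W$ is an incidence matrix with distinct columns, and $W\circ B=W$. Each row of $W$ has at least $n/2$ ones, so the left side of \eqref{schur} is at least $\frac12n^{1+1/s-1/p}$. Put $t=\min(p,s',2)$. The Riesz--Thorin theorem gives $\|B\|_{\ell_t\to\ell_{t'}}\le n^{1/t'}$, and then H\"older's inequality gives $\|B\|_{\ell_p\to\ell_s}\le n^{1/t+1/s-1/p}$. Thus $n^{1/t'}\le2K$, so $n$ is bounded. Together with \eqref{sauer} and Theorem~\ref{vc}(a), this proves Theorem~\ref{vc}(b).

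Return to $p=2<s$. Let $|Z|\le n$, and let $W$ be an incidence matrix whose rows are the distinct sets $Z\cap\Omega$. It has $m\le C_0n^d$ rows, where $C_0$ and $d$ can be fixed independently of $s$. Delete repeated columns, which does not change $\gamma_2(W)$. By \eqref{schur},
\[
\|W\circ B\|_{\ell_2\to\ell_2}\le m^{\frac12-\frac1s}\|W\circ B\|_{\ell_2\to\ell_s}\le Km^{\frac12-\frac1s}\|B\|_{\ell_2\to\ell_2}.
\]
By \eqref{gro} and \eqref{mnt}, $h(n)\le C_s\,n^{d(1/2-1/s)}\sqrt{\log2n}$. Since $s>2$ is arbitrary, (i) follows.
\end{proof}

We close the section with two consequences and some examples.

\smallskip
\noindent\emph{Convergence.} Let $\F$ be $(p,s)$-admissible, $p<\infty$. Let $T:L_p\to L_s$ be a bounded operator given by \eqref{int} on simple functions, where for a.e.\ $k$ the function $A(k,\cdot)$ is integrable on sets of finite measure. Then for each $f\in L_p$ there is a single null set outside which
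\[
T(f\chi(\Omega_n))(k)\to Tf(k)
\]
for \emph{every} sequence $\Omega_n\in\F$ with $\chi(\Omega_n)\to1$ a.e. For a simple function $g\in L_p$ this is dominated convergence. For general $f$, the upper limit of the error along any such sequence is at most $M_T(f-g)+|T(f-g)|$. This tends to $0$ a.e.\ along a suitable sequence $g\to f$.

\smallskip
\noindent\emph{Lattices.} The Banach case of the theorem in \cite{MS} also extends to every family satisfying (i). Let $E$ be a Banach function lattice on $X$ with a lower $p$-estimate. Let $F$ be one on $Y$ with the Fatou property and an upper $s$-estimate, where $p<s$. Then $\|M_T\|_{E\to F}\le C\|T\|_{E\to F}$.

To see this, take $p<\tilde p<\tilde s<s$. By \cite[1.f.5, 1.f.7]{LT}, $E$ is $\tilde p$-concave and the K\"othe dual $F'$ is $\tilde s'$-concave. In the proof of Lemma~\ref{red}, take unit vectors $f\in E$ and $0\le g\in F'$. By concavity, the maps $v\mapsto f\tilde v$ and $u\mapsto g\sum_ku(k)\chi(Y_k)$, defined on finite-dimensional $\ell_\infty$ spaces, have bounded $\tilde p$-summing and $\tilde s'$-summing norms. Pietsch's theorem \cite[Ch.~2]{DJT} gives probability measures $Q$ and $P$ for which these maps have bounded norms on $L_{\tilde p}(Q)$ and $L_{\tilde s'}(P)$. Averaging with the uniform measures gives full support. With these weights, the operator $S$ in that proof has norm at most $C\|T\|$ from $L_{\tilde p}(Q)$ to $L_{\tilde s}(P)$. Since $\int gM_Tf\,d\nu=[W,S]$, the bound for $\|W\|_*$ applies.

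\smallskip
\noindent\emph{Examples.} Condition (i) is preserved when we form the intersections, unions or differences of the members of two families. This follows from \eqref{mnt}, \eqref{sauer} and the inequality $\gamma_2(F\circ G)\le\gamma_2(F)\gamma_2(G)$. Starting from nested families, finitely many such operations produce the families of \cite{BK}, and they always leave $h(n)$ bounded by a power of $\log 2n$. Another source of examples is the families whose incidence matrices are totally unimodular. They have $h(n)\le1$ by \cite{GH}, so they all satisfy \eqref{adm} with one constant $K(p,s)$.

Here is a family that satisfies (i) but is not contained in any finite Boolean combination of nested families. For $j\ge2$ take a $2^j$-regular graph of girth greater than $2j$ with at most $2^{Cj^2}$ vertices \cite{ES}. Let $X$ be the disjoint union of these graphs, and let $\F$ consist of the neighbourhoods of vertices. Two vertices have at most one common neighbour, so $\pi(n)=O(n^2)$. Among any $n$ vertices of the $j$th graph, one is adjacent to at most
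\[
\min(2^j,1+n^{1/j})\le1+2^{\sqrt{\log_2n}}
\]
of the others. By \cite{BHT}, a matrix of zeros and ones with no $2\times2$ block of ones has $\gamma_2$ comparable to $\sqrt\Delta$. Here $\Delta$ is the least number such that every submatrix has a row or column with at most $\Delta$ ones. So \eqref{mnt} gives $h(n)\le C\exp(C\sqrt{\log n})$. It also gives $h(n)\ge 2^{j/2}/(Cj^{2})$ when $n$ is the size of the $j$th graph, so $h$ is not bounded by any power of $\log n$.

Finally, the ellipsoids in $\R^d$, with arbitrary centres and axes, have $\pi^*(n)=O(n^d)$ \cite[Ch.~5]{Mat}. Apply Theorem~\ref{vc}(a) to the Fourier transform, with $s=p'$, and to a countable dense set of ellipsoids. For $1<p<1+1/d$, the supremum of the partial Fourier integrals over all ellipsoids is then bounded from $L_p$ to $L_{p'}$.

For a general VC class that violates (i), we do not know the exact set of admissible pairs. The Appendix determines it for half-spaces.

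\section*{Appendix}

We prove Theorem~\ref{vc}(c). Half-spaces in $\R^d$ satisfy $\pi(n)=O(n^d)$ and $\pi^*(n)=O(n^d)$ \cite[Ch.~5]{Mat}, so sufficiency follows from part (a). For necessity we exhibit one operator that is bounded for all the remaining pairs and whose maximal function is infinite a.e.

Write $x=(x',x_d)$ and $k=(k',k_d)$, let $Y=(0,1)^d$, and put
\[
Rg(k)=\int_{(0,1)^{d-1}}g(x',k_d+k'\cdot x')\,dx'.
\]
For $d=1$ this is restriction to $Y$. Clearly $R$ is bounded from $L_t(\R^d)$ to $L_t(Y)$ for $t=1$ and $t=\infty$.

For $d\ge2$, Oberlin and Stein \cite{OS} proved that the Radon transform is bounded from $L_{(d+1)/d}(\R^d)$ to $L_{d+1}(S^{d-1}\times\R)$. The hyperplane $x_d=k_d+k'\cdot x'$ has unit normal $(-k',1)/\sqrt{1+|k'|^2}$ and distance $k_d/\sqrt{1+|k'|^2}$ from the origin. This change of variables is injective on $Y$, with Jacobian bounded above and below. Hence $R$ is bounded from $L_{(d+1)/d}$ to $L_{d+1}$. By interpolation, for every $d\ge1$, $R$ is bounded from $L_p$ to $L_s$ when
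\[
p\le s\le dp,\qquad p'\le ds'.
\]
Since $Y$ has finite measure, the condition $p\le s$ may be dropped. Let $\mathcal H$ be the Hilbert transform in the last variable, with kernel $1/(t-x_d)$. Then $T=R\mathcal H$ is bounded from $L_p$ to $L_s$ whenever $1<p,s<\infty$, $s\le dp$ and $p'\le ds'$.

Take $f=\chi((0,1)^{d-1}\times(0,d))$. For $z\in\mathbb Q^d$ let $\Omega_z=\{x_d<z_d+z'\cdot x'\}$, and put
\[
a(x')=k_d+k'\cdot x',\qquad b(x')=z_d+z'\cdot x'.
\]
Note that $k_d\le a<d$ on $(0,1)^{d-1}$. If $0<b<a$ on this cube, then
\[
T(f\chi(\Omega_z))(k)=\int_{(0,1)^{d-1}}\log\frac{a(x')}{a(x')-b(x')}\,dx'.
\]
This holds for $k$ outside a null set, which by countability can be chosen independent of $z$. Given such a $k$ and $0<\eps<k_d$, choose a rational $z$ so close to $(k',k_d-\eps/2)$ that $0<a-b<\eps$ on the cube. The integral is then at least $\log(k_d/\eps)$. Letting $\eps\to0$, we get $M_Tf=\infty$ a.e.\ on $Y$. \qed

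\end{document}
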